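# Cobordism maps and the Kronheimer–Mrowka spectral sequence: a proof by locality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Imori, Sano, Sato and Taniguchi proved that a link cobordism gives a filtered map of instanton cube complexes which induces both the Khovanov map and the singular instanton map. We give a short proof that uses no moduli spaces beyond those of Kronheimer and Mrowka. We also show that Kronheimer and Mrowka's original maps have this property.

## 1. Introduction

For a diagram $D$ of an oriented link $L\subset\mathbb R^3$, Kronheimer and Mrowka [KM11, KM14] construct a complex $C(D)=CKh^\sharp(D)$ over $\mathbb Z$ with homology $I^\sharp(L)$. It has a homological filtration $h$ and a quantum filtration $q$. The $E_2$ page for $h$ and the $E_1$ page for $q$ are both the Khovanov homology $Kh(L^*)$ of the mirror image. All cobordism maps below are considered up to an overall sign.

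**Theorem A** [ISST, Theorem 1.1]. *Let $S\subset[0,1]\times\mathbb R^3$ be a cobordism, not necessarily orientable, between links with diagrams $D$ and $D'$. Put*
$$a=\tfrac12\,S\cdot S,\qquad b=\chi(S)+\tfrac32\,S\cdot S .$$
*There is a chain map $C(D)\to C(D')$ of order $\ge(a,b)$ which induces*

1. *$\pm I^\sharp(S)$ on homology;*
2. *$\pm Kh(S^*)$ on the $E_2$ page of the $h$-filtration;*
3. *$\pm Kh(S^*)$ on the $E_1$ page of the $q$-filtration.*

**Earlier work.** Kronheimer and Mrowka [KM14] attach to each movie $M$ of $S$ a map $\phi_M$ of order $\ge(a,b)$ satisfying (1). Lobb and Zentner [LZ] compare this map with the Khovanov map for movies without Reidemeister moves. Baldwin, Hedden and Lobb [BHL] construct maps over $\mathbb F_2$ satisfying (2), but their construction does not establish (1).

The only proof of Theorem A that I know is that of [ISST]. It constructs an excision map $C(D_1)\otimes C(D_2)\to C(D_1\sqcup D_2)$ and proves that, to leading order and up to homotopy, this map commutes with each of Kronheimer and Mrowka's maps. This requires new families of metrics, their compactifications, and an analysis of the orientations of the new moduli spaces [ISST, §§4–5 and Appendix A].

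**What is new.** We prove Theorem A without any of that construction. The main observation is the following. A Reidemeister map is triangular with respect to the resolutions of the crossings outside the move. If one end of the move has no other crossings, then a triangular endomorphism of that end which preserves $h$ is diagonal. This reduces the problem to unlinks, where the spectral sequence collapses. All signs are then determined by algebra in $\mathbb Z[X]/(X^2)$.

Two ideas are borrowed. Reducing to unlinks, and performing the third Reidemeister move inside a trivial tangle, come from [BHL]. The use of the top quantum degree of an unlink comes from [ISST].

Both [ISST] and our proof apply $\phi_M$ to a specially chosen movie. Section 5, which is not needed for Theorem A, removes this choice. It answers the question of Kronheimer and Mrowka recalled in the introduction of [ISST].

**Theorem B.** *For every movie $M$ of $S$, the map $\phi_M$ satisfies (1)–(3).*

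## 2. Background

### Khovanov homology

Let $D$ have crossing set $N$, with $n_+$ positive and $n_-$ negative crossings, and writhe $w(D)=n_+-n_-$. We write the Khovanov complex [Kh] of the *mirror* of $D$ as
$$A(D)=\bigoplus_{v\in\{0,1\}^N}V(D_v),\qquad V(D_v)=\mathbb Z[X_Z : Z\text{ a circle of }D_v]/(X_Z^2).$$
Its differential $d$ lowers one coordinate of $v$ from $1$ to $0$. Its homology is denoted $K(D)$.

The grading $Q$ on $V(D_v)$ places $1$ in degree equal to the number of circles, and each $X_Z$ lowers $Q$ by $2$. The bigrading is
$$h=n_--|v|,\qquad q=h+Q-w(D).$$
A map has *order* $\ge(a,b)$ if each of its homogeneous components has $h$-degree $\ge a$ and $q$-degree $\ge b$. Different choices of edge signs give complexes that are isomorphic, canonically up to an overall sign.

A *movie* $M$ is a sequence of Reidemeister moves and *planar moves*. The planar moves are planar isotopies, births, deaths and saddles, and they need not respect orientations. Every cobordism is isotopic to the surface $S_M$ of a movie.

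A movie gives a Khovanov chain map $\rho_M$ of bidegree $(a,b)$. The induced map $K(M)=Kh(S_M^*)$ is an isotopy invariant up to sign [J, BN, LS]. The map $\rho_M$ is local: it is a signed sum of maps of planar cobordisms that are products away from the moves.

### Instanton homology

We use four results of Kronheimer and Mrowka. The proof in [ISST] rests on the same foundations.

**(F1) Unlinks** [KM11, §8, in particular Proposition 8.11]. Up to sign, $I^\sharp$ is a functor on links and isotopy classes of cobordisms. For an oriented unlink $U$ there is an isomorphism $I^\sharp(U)\cong V(U)$, natural under isotopy. In particular, an isotopy from $U$ to itself that fixes an arc of each component induces $\pm1$. If crossingless diagrams are oriented by the checkerboard colouring, then planar moves between them induce the Khovanov maps, up to sign.

**(F2) The cube** [KM11, Theorems 6.8 and 8.2; KM14, Theorem 1.1 and §3]. For $v\in\mathbb Z^N$, form $D_v$ by giving each crossing $c$ its $0$-resolution, its $1$-resolution or no resolution, according as $v(c)\equiv0,1,2\pmod 3$. For $v\ge u$ there is a cobordism $S_{vu}$ from $D_v$ to $D_u$ with one band for each unit step. A step $1\to0$ is a planar saddle. The steps $2\to1$ and $0\to-1$ are half-twisted bands.

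Every $D_v$ that we use is an unlink. The auxiliary data (metrics, perturbations and orientations) are chosen so that its Floer complex $C_v$ has zero differential. For $v>u$, counting instantons on $S_{vu}$ over a family of metrics of dimension $|v-u|-1$ gives $f_{vu}\colon C_v\to C_u$. The cube complex is
$$C(D)=\bigoplus_{v\in\{0,1\}^N}C_v,\qquad d_\sharp=\sum_{v>u}f_{vu}.$$
By (F1), $C(D)=A(D)$ as groups. The terms with $|v-u|=1$ form $d$, and $d_\sharp-d$ has order $\ge(2,2)$.

**(F3) The maps $\phi_M$** [KM14, §§5–10, proofs of Theorem 1.2 and Propositions 1.5 and 8.1]. There is also a cube for a subset $N'\subset N$, with $v=2$ outside $N'$. Three kinds of chain maps connect these cubes. In each, the entry $C_v\to C_u$ is zero unless $v\ge u$.

* *Adding a crossing $c$ to $N'$.* The entries are $\pm f_{vu}$ with $v(c)=2$ and $u(c)\in\{0,1\}$.
* *Dropping $c$ from $N'$.* The entries are $\pm f_{vu}$ with $v(c)\in\{0,1\}$ and $u(c)=-1\equiv2$.
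* *Transport* along a cobordism $\Sigma$ that is a product near the crossings in $N'$. The entries count instantons on the resolved cobordism $\Sigma_v$ followed by $S_{vu}$, over a family of dimension $|v-u|$.

An entry whose family has dimension $0$ is, up to sign, the map $I^\sharp$ of its cobordism.

The map of a planar move is a transport with $N'=N$. (For a saddle it is defined as part of the differential of a diagram with one more crossing, which has this form.) The map of a Reidemeister move drops at most two crossings of the move, transports along the isotopy, and adds at most two crossings.

Composing these gives $\phi_M$. It has order $\ge(a,b)$ and induces $\pm I^\sharp(S_M)$.

**(F4) The index inequality** [KM14, Corollary 2.3]. Let $\Sigma$ be a cobordism between unlinks with $\Sigma\cdot\Sigma<8$. The count of instantons on $\Sigma$ over a family $G$ has $Q$-order at least $\chi(\Sigma)+\Sigma\cdot\Sigma+\dim G$.

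## 3. The homological filtration

Let $\phi_M^0$ be the part of $\phi_M$ of $h$-degree exactly $a$. It is a chain map $A(D)\to A(D')$. The map it induces,
$$[M]\colon K(D)\to K(D'),$$
is the map of $E_2$ pages. Call $M$ **good** if $[M]=\pm K(M)$ for all auxiliary data. Composites of good movies are good. To prove (2), we must find a good movie for each cobordism.

### Planar moves and unlinks

**Lemma 1.** *Let $P$ be a planar move, possibly the identity. Let $g$ be a chain map that preserves each state $v$ and agrees there with $\varepsilon_v\rho_P$, where $\varepsilon_v=\pm1$. Then $g=\pm\rho_P$. Consequently, planar moves are good.*

*Proof.* For an edge $v\to u$, the chain map equations give $(\varepsilon_v-\varepsilon_u)\rho_P\,d_{vu}=0$. Up to sign, $\rho_P\,d_{vu}$ is the Khovanov map of a surface of genus at most one without closed components. Such a map is nonzero over $\mathbb Z$. So $\varepsilon_v=\varepsilon_u$, and $\varepsilon$ is constant on the cube.

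The entry $C_v\to C_u$ of $\phi_P$ has $h$-degree $a+|v-u|$. Thus $\phi_P^0$ consists of the entries with $u=v$. By (F1) these are the Khovanov maps up to sign, so the first statement applies to $g=\phi_P^0$. ∎

A *local movie* $M\colon T\to T'$ is a sequence of Reidemeister moves and planar isotopies of tangle diagrams in a disc $B$. Its reverse is $\bar M$. An *exterior* $E$ is a tangle diagram outside $B$ with the same endpoints. It gives a movie of link diagrams $M\cup E$.

**Lemma 2.**

(a) *For diagrams of unlinks there are isomorphisms $K(D)\cong I^\sharp(D)$ under which $[M]=\pm I^\sharp(S_M)$ whenever $S_M\cdot S_M=0$. In particular, the reverse of a good Reidemeister movie between such diagrams is good.*

(b) *Let $t$ be a crossingless tangle without closed components. Every local movie $M\colon t\to t$ is good in every crossingless exterior $E$.*

*Proof.* (a) The group $K(D)$ is concentrated in $h=0$. Hence the spectral sequence collapses, the filtration on $H(C(D))$ has a single step, and $H(C(D))=K(D)$. This identification is natural for chain maps of $h$-order $\ge0$. Now apply (F3).

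(b) Every circle $Z$ of $t\cup E$ has an arc outside $B$. So $[M\cup E]=\pm1$ by (a) and (F1). The graded automorphism $K(M\cup E)$ sends $1$ to $\pm1$, and by locality it commutes with each $X_Z$. So it is also $\pm1$. ∎

### Removing the outside crossings

Let $M$ be a local movie and $E$ an exterior. Fix any set of crossings of $E$, and group the summands of each cube according to the resolution $r$ of these crossings. They are never added or dropped, so the definition in (F3) gives:

> **(T)** The block of $\phi^0_{M\cup E}$ from $r$ to $r'$ is zero unless $r\ge r'$. The block from $r$ to $r$ is $\pm\phi^0_{M\cup E_r}$, for the inherited auxiliary data.

Indeed, the entries of a diagonal block involve no bands at the chosen crossings. They are therefore the counts that define $\phi_{M\cup E_r}$. The sign convention of [KM14, §3] only multiplies every $f_{vu}$ in the block by $(-1)^{|r|}$. The $h$-degrees agree because the change in $n_-$ under a Reidemeister move does not depend on the exterior.

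By locality, $\rho_{M\cup E}$ is block diagonal, with blocks $\pm\rho_{M\cup E_r}$.

**Lemma 3.** *Let $M\colon t\to T$ be a local movie with $t$ crossingless. If $M$ is good in every crossingless exterior, then $M$ and $\bar M$ are good in every exterior.*

*Proof.* For an exterior $E$, consider the chain endomorphism
$$g=\rho_{\bar M\cup E}\circ\phi^0_{M\cup E}\qquad\text{of}\qquad A(t\cup E)=\bigoplus_r V(t\cup E_r),$$
where $r$ runs over the complete resolutions of $E$. By (T), $g$ maps the summand $r$ into the summands $r'\le r$. But $g$ preserves $h$, and the summand $r$ lies in the single degree $h=n_--|r|$. So $g$ preserves each summand.

On the summand $r$, it equals $\pm K(\bar M\cup E_r)\,[M\cup E_r]$, which is $\pm1$ by hypothesis. Lemma 1 gives $g=\pm1$, so $M\cup E$ is good.

Each $\bar M\cup E_r$ is good by Lemma 2(a). The same argument, applied to $\phi^0_{\bar M\cup E}\circ\rho_{M\cup E}$, shows that $\bar M\cup E$ is good. ∎

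### The first Reidemeister move

**Lemma 4.** *Reidemeister I moves are good.*

*Proof.* By Lemmas 3 and 2(a), it suffices to take a move $M\colon D\to D'$ that adds a kink to a crossingless diagram, and to show that one of $M$, $\bar M$ is good. One resolution of the kink is $D\sqcup O$, where $O$ is a small circle.

Suppose $D'_0=D\sqcup O$. Then $\rho_M$ is the birth map $V(D)\to V(D'_0)$. On $V(D'_0)$, the map $\phi^0_{\bar M}$ is $\pm f_{0,-1}$ followed by the map of the untwisting isotopy. Hence
$$[\bar M]\,K(M)=\pm I^\sharp(\Sigma),$$
where $\Sigma$ consists of the birth of $O$, a band joining $O$ to the strand, and the untwisting. The birth cancels the band. So $\Sigma$ is isotopic to the trace of an isotopy from $D$ to itself supported near the kink, and $I^\sharp(\Sigma)=\pm1$ by (F1).

Suppose $D'_1=D\sqcup O$. Then $\rho_{\bar M}$ is the death map $V(D'_1)\to V(D)$, and $\phi_M^0$ is the map of the twisting isotopy followed by $\pm f_{21}$. Now the death cancels the band, and $K(\bar M)\,[M]=\pm1$ in the same way. ∎

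### The second and third moves

We draw braids from left to right and ignore the orientations of their strands.

**Lemma 5.** *Let $M\colon t\to T$ be a local movie, where $t$ is the trivial braid diagram. Join two adjacent left endpoints by a cap. Suppose that the capped $T$ can be turned into the capped $t$ by a local movie $M'$ that is good in every exterior. Then $M$ and $\bar M$ are good in every exterior.*

*Proof.* For a crossingless exterior $E$, put
$$g_E=K(M\cup E)^{-1}\,[M\cup E]\ \in\ \operatorname{End}V(t\cup E).$$
By Lemma 3, it suffices to show that $g_E=\pm1$.

Let $P\colon E\to E'$ be a sequence of saddles outside $B$, and let $p=K(t\cup P)$. Performing $M$ and $P$ in either order gives isotopic cobordisms between unlinks, with self-intersection $0$. The two orders give the same Khovanov map up to sign, and by Lemma 2(a) the same map of $E_2$ pages up to sign. Since saddles are good,
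$$p\,g_E=\pm\,g_{E'}\,p. \tag{$*$}$$

First let $P$ split a small circle off a circle $Z$ and merge it back. Then $E'=E$ and $p=2X_Z$, so $g_EX_Z=\varepsilon_ZX_Zg_E$ for some sign $\varepsilon_Z$. Moreover, $g_E$ does not lower $q$, and $1$ spans the top $q$-degree. So $g_E(1)=n\cdot1$ for some integer $n$. Therefore, for each set $J$ of circles,
$$g_E\Big(\prod_{Z\in J}X_Z\Big)=n\prod_{Z\in J}\varepsilon_ZX_Z .$$

Next let $P$ be the single saddle, just outside $B$, that creates the cap. Enlarge $B$ to contain the cap. In the exterior that results, $M$ followed by $M'$ is good by Lemma 2(b). Since $M'$ is good and $K(M')$ is invertible, $g_{E'}=\pm1$.

Now $(*)$ reads $p\,g_E=\eta\,p$ for a sign $\eta$. A merge or a split kills neither $1$ nor any $X_Z$. Evaluating on $1$ gives $n=\eta$, and evaluating on $X_Z$ gives $\varepsilon_Z=1$. Hence $g_E=\eta$. ∎

**Reidemeister II moves are good.** Such a move is $1\to\sigma^{\pm1}\sigma^{\mp1}$ or its reverse. After capping, the two crossings can be removed by two Reidemeister I moves. Lemmas 4 and 5 apply.

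**Every Reidemeister III move is isotopic to a good movie.** Among the six endpoints of the move, choose one on the strand of middle height. Take this endpoint and its two neighbours as the left endpoints. The move then reads
$$\beta=xyx\ \longrightarrow\ \beta'=yxy,\qquad \{x,y\}=\{\sigma_1,\sigma_2\}\ \text{or}\ \{\sigma_1^{-1},\sigma_2^{-1}\}.$$

Let $W$ be the local movie $1\to\beta^{-1}\beta\to\beta^{-1}\beta'$, made of three Reidemeister II moves and the given move. Write $\subset_x$ for the cap on the two positions that $x$ interchanges, and similarly $\subset_y$. Moves of types I, II, I, II give
$$\subset_x x^{-1}y^{-1}x^{-1}yxy\ \to\ \subset_x y^{-1}x^{-1}yxy\ \to\ \subset_y yxy\ \to\ \subset_y xy\ \to\ \subset_x .$$
By Lemma 5, $W$ is good in every exterior. So the movie
$$\beta\ \xrightarrow{\ W\ }\ \beta\,(\beta^{-1}\beta')\ \xrightarrow{\ \text{three moves of type II}\ }\ \beta'$$
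is good.

This movie and the original move are paths with the same endpoints in the space of geometric 3-braids. That space is the loop space of the configuration space of three points in a disc. The configuration space has $\pi_2=0$ [FN], so the two paths are homotopic. Their traces are therefore isotopic rel boundary.

**Proof of Theorem A, except (3).** Take any movie for $S$ and replace each Reidemeister III move as above. The result is a good movie $M$ for $S$. The map $\phi_M$ satisfies (2) because $M$ is good. It has order $\ge(a,b)$ and satisfies (1) by (F3). ∎

## 4. The quantum filtration

Statement (3) follows from (2) and a degree count.

**Lemma 6.** *For any movie $M$, every homogeneous component of $\phi_M$ has bidegree $(a+i,\,b+j)$ with $0\le i\le j$.*

*Proof.* We know that $i\ge0$, and we may assume that $M\colon D\to D'$ is a single move. Since $q-h=Q-w(D)$, we must show that the $Q$-order of $\phi_M$ is at least the $Q$-degree of $\rho_M$.

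For a planar move, that degree is $\chi(S_M)$. Each entry of $\phi_M$ has self-intersection $0$ and $\chi+\dim G=\chi(S_M)$, so (F4) gives the claim.

For a Reidemeister move, that degree is $w(D')-w(D)$. If $S_{vu}$ has $k$ half-twisted bands, then
$$S_{vu}\cdot S_{vu}=k+w(D_v)-w(D_u).$$
To see this, push the surface off itself in the direction normal to the plane of the diagram. This produces one intersection for each half-twisted band, and the total linking number at each end is the writhe. The signs are fixed by two facts: three consecutive steps have self-intersection $2$ [KM14, Lemma 4.2], and the step $2\to1$ at a negative kink is orientable.

In the entries of a Reidemeister map, $k\le1$ and each $D_v$ has at most two crossings. So all self-intersections are less than $8$, and (F4) applies. Grade $C_v$ by $Q+w(D_v)$.

* An entry of an adding or dropping map has $k=1$ and $\chi+\dim G=-1$. Its $Q$-order is at least $w(D_v)-w(D_u)$, so it does not lower the new grading.
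* An entry of the transport has $\chi+\dim G=0$ and self-intersection $w(D'_v)-w(D'_u)$. So it raises the new grading by at least $w(D'_v)-w(D_v)$. This equals $w(D')-w(D)$: both differences come from the kink for a move of type I, and both vanish for types II and III.

The resolutions in the first and last cubes are crossingless, so there the new grading is $Q$. The composite thus has $Q$-order at least $w(D')-w(D)$. ∎

**Proof of Theorem A(3).** Let $M$ be good, and let $\phi^{i,j}$ be the component of $\phi_M$ of bidegree $(a+i,b+j)$. The map of $E_1$ pages for the $q$-filtration is induced by $\sum_i\phi^{i,0}$. By Lemma 6, this sum is $\phi^{0,0}$.

On the other hand, $\phi^0_M=\sum_j\phi^{0,j}$, and each $\phi^{0,j}$ commutes with $d$. The sum induces $\pm K(M)$, which is homogeneous of $q$-degree $b$. So $\phi^{0,0}$ induces $\pm K(M)$. This completes the proof of Theorem A. ∎

## 5. Proof of Theorem B

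By Sections 3 and 4, it remains to show that the move $R\colon\beta\to\beta'$ is itself good in every exterior.

**Step 1.** *A local movie $M\colon T\to T'$ is good in every exterior if $T$ is isotopic to a crossingless tangle $t$.*

Every Reidemeister movie between unlink diagrams is isotopic to a good movie, by Section 3. It is therefore good, by Lemma 2(a). Choose a local movie $M_0\colon t\to T$. Lemma 3 now applies to both $M_0$ and $M\circ M_0$, and the claim follows.

**Step 2.** Let $E^+$ be obtained from an exterior $E$ by a Reidemeister II move that creates two crossings. The resolutions of these crossings of weight one are $E$ and a diagram $E^\circ$ with two turnbacks and a small circle. *If $R$ is good in $E^+$ and in $E^\circ$, then it is good in $E$.*

Write $g_E=\rho_{\bar R\cup E}\circ\phi^0_{R\cup E}$, and similarly for $E^+$ and $E^\circ$, extending the auxiliary data from $E$ to $E^+$. By (T), $g_{E^+}$ has diagonal blocks $\pm g_E$ and $\pm g_{E^\circ}$. It has no entries between these two blocks, because the two resolutions are incomparable.

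The Khovanov equivalences $F$ and $G$ for the Reidemeister II move involve only these two blocks [BN, §4.3]. Up to signs, they are $F=(1,\iota s)$ and $G=(1,s'\epsilon)$. Here $s$ and $s'$ are saddles, and $\iota$ and $\epsilon$ are the birth and death of the small circle. Hence
$$G\,g_{E^+}F=\pm g_E\pm s'\epsilon\,g_{E^\circ}\,\iota s .$$
On homology the left side is $\pm1$, and the last term is $\pm s'\epsilon\iota s=0$. So $g_E$ induces $\pm1$.

**Step 3.** We enlarge the disc one crossing at a time, as in [BN, §8]. For $z\in\{x,y\}$, let $e_z$ be the turnback resolution of $z$.

Suppose a disc containing $R$ holds a tangle $T$ with three endpoints on each side. Insert $z^{-1}z$ to its right and apply Step 2. It then suffices to prove that $R$ is good in every exterior of the two larger discs, which hold $Tz^{-1}$ and $Te_z$. The same applies on the left. Up to isotopy of tangles, we obtain:

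| tangle | insertion | resulting tangles |
|---|---|---|
| $xyx$ | $z=x$, on the right | $xy$ and $e_ye_x$ |
| $xy$ | $z=y$, on the right | $x$ and $xe_y$ |
| $x$ | $z=x$, on the left | $1$ and $e_x$ |
| $xe_y$ | $z=x$, on the left | $e_y$ and $e_xe_y$ |

Every branch ends in a crossingless tangle, where Step 1 applies. So $R$ is good, and hence every movie is good. ∎
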